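\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\bH{{\mathbb H}}
\def\1{{\bf 1}}

\begin{document}

\title{\Large\bf A Short Proof of Global Dirichlet Heat Kernel Estimates\\
for Symmetric L\'evy Processes in a Half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Kim obtained sharp two-sided estimates, valid for all $t>0$, for the Dirichlet heat
kernel in a half-space of a symmetric L\'evy process with polynomially decaying, damped or
truncated jumps, with or without a Gaussian part. We give a short proof of their theorem.
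It rests on an elementary identity of Spitzer type, which yields both the survival probability
and the full lower bound. No Harnack inequality, chaining argument or ladder process is used.
The only estimate taken from the literature is the one for the heat kernel in the whole space.
\end{abstract}

\bigskip
\noindent {\bf AMS 2020 Mathematics Subject Classification}: Primary 60J35, 60G51; Secondary 35K08, 60J76

\bigskip\noindent
{\bf Keywords and phrases}: Dirichlet heat kernel, symmetric L\'evy process, half-space,
survival probability, Spitzer's identity.

\section{Introduction}

The Dirichlet heat kernel $p_D(t,x,y)$ of a Markov process in an open set $D$ is the transition
density of the process killed when it leaves $D$. It can seldom be computed, so one looks for upper
and lower bounds of the same form. For the fractional Laplacian in $C^{1,1}$ open sets, such bounds
were found by Chen, Kim and Song \cite{CKS}. Bogdan, Grzywny and Ryznar \cite{BGR} recast them as the
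product of two survival probabilities and the free kernel. Results of this kind are now known for many jump
processes; see \cite{BGR3, CKSV, GKK} and the references there. In unbounded sets it is a further problem to make the
bounds uniform over all $t>0$. In half-space-like sets this was done for stable processes in \cite{CT}, for
relativistic stable processes in \cite{CKS4}, and for unimodal processes with global scaling in \cite{BGR3}.

Our subject is the half-space $\bH:=\{x\in\R^d: x_d>0\}$, $d\ge1$. Let $X=(X_t,\P_x)$ be a symmetric L\'evy process in $\R^d$
with L\'evy density $J$ and L\'evy exponent
$$
\Psi(\xi)=\sum_{i,l=1}^d a_{il}\xi_i\xi_l+\int_{\R^d}(1-\cos(\xi\cdot z))J(z)\,dz .
$$
We always suppose that
$$
\int_{\R^d}e^{-t\Psi(\xi)}\,d\xi<\infty\qquad\text{for all }t>0. \eqno({\bf ExpL})
$$
Then $X_t-X_0$ has a continuous density $p(t,\cdot)$, and $p(s,z)\le p(t,0)$ for $s\ge t$. Put
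$$
\Phi(r):=\frac1{\sup_{|\xi|\le 1/r}\Psi(\xi)},\qquad
\rho_t:=\Phi^{-1}(t):=\inf\{r>0:\Phi(r)>t\},\qquad
b(t,x):=\sqrt{\frac{\Phi(x_d)}{t}}\wedge1 .
$$
The function $\Phi$ is continuous and non-decreasing, with limits $0$ and $\infty$, so $\Phi(\rho_t)=t$.
In $\bH$, the estimate conjectured in \cite{CKS4} has the form
\begin{equation}\label{e:conj}
c^{-1}\,b(t,x)b(t,y)\,p(t,c(y-x))\ \le\ p_\bH(t,x,y)\ \le\ c\,b(t,x)b(t,y)\,p(t,(y-x)/c).
\end{equation}

Chen and Kim \cite[Theorem 7.1]{CK} proved an explicit version of \eqref{e:conj} for a large class of processes, which is described in
Section \ref{S:6}. These processes need not be isotropic, they may have a Gaussian part, and their jumps
may be damped at rate $e^{-r^\beta}$ for any $\beta\in[0,\infty]$. We know of no other proof in this generality.
The proof in \cite{CK} takes three results from the literature: two-sided estimates of $p$, the parabolic Harnack
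inequality, and the estimates of survival probabilities and exit times that come from ladder processes \cite{BGR2, KMR}.
Most of the work goes into the lower bound. The upper bound is used to move the process away from the boundary, and an interior
lower bound is then built by chaining, with separate arguments for different ranges of $\beta$, $t$ and $|x-y|$.

Of the three results we keep only the first. Write $\tau$ for the exit time of $\bH$ and $X^d$ for the last
coordinate of $X$. Our starting point is an exact identity (Theorem \ref{T:id}), one half of which reads
\begin{equation}\label{e:key}
t\,p_\bH(t,x,y)\ \ge\ \int_0^t\E_x\big[\,p(t-s,y-X_s);\ s<\tau,\ X^d_s<y_d\,\big]\,ds .
\end{equation}
The kernel on the right is the \emph{free} one, so the passage from $x$ to $y$ need not be constructed.
The boundary enters only through the time that the killed process spends below the level $y_d$, and this time
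supplies both factors $b(t,x)$ and $b(t,y)$. As a result we obtain, under ({\bf ExpL}) alone and with $c=c(d)$,
$$
p_\bH(t,x,y)\ \ge\ c^{-1}\,b(t,x)b(t,y)\,\inf\{p(s,z):\ t/2\le s\le t,\ |z|\le|x-y|+\rho_t\};
$$
see Theorem \ref{T:low}. Integrated in $y$, the same identity becomes a differential inequality that determines the survival
probability (Proposition \ref{P:surv}). For this, and for the upper bound (Theorem \ref{T:up}), we also assume that the
normal direction $e_d$ is not degenerate:
$$
\Psi(ue_d)\ \ge\ \frac{1}{c\,\Phi(1/|u|)}\qquad\text{for all }u\ne0. \eqno({\bf Dir})
$$
In Section \ref{S:6} we insert the known estimates of $p$ and obtain the theorem of Chen and Kim (Theorem \ref{T:main}).

The identity belongs to a classical circle of ideas, and what we claim as new is its use here. For a random walk started on the boundary, it is the
recursion that comes from differentiating the Baxter--Spitzer identity \cite{Ba, Sp}. Vatutin and Wachtel \cite{VW} used that
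recursion to prove local limit theorems, and Denisov and Wachtel \cite{DW} carried it over to half-spaces. Other
starting points are treated in \cite{DW, Do} by splitting the path at its minimum. Lemma \ref{L:walk} can be derived by combining these two
tools, and Theorem \ref{T:id} is closely related to the stick-breaking representation of Pitman and Uribe Bravo \cite{PU}.
We give a direct algebraic proof in the spirit of \cite{Ba}. The upper bound follows the usual decomposition at an
exit time; see \cite{BGR, CKS} and \cite[Lemmas 1.8 and 1.10]{BGR3}. Our one change is to stop the process no later than $t/2$, which makes
the Harnack inequality unnecessary.

We write $a\wedge a'$ and $a\vee a'$ for minimum and maximum, and $\tau_U$ for the exit time of an open set $U$.
The letter $c$ stands for a positive constant that may change from one occurrence to the next. We write $f\lesssim g$
for $f\le cg$, and $f\asymp g$ if also $g\lesssim f$. In Sections \ref{S:2}--\ref{S:5}, constants depend only on $d$ and, where it is
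assumed, on the constant in ({\bf Dir}). In Section \ref{S:6} they may depend on the parameters of the process.

\section{Setup and three elementary estimates}\label{S:2}

We use two standard facts. First, since $X$ is symmetric, Feller and strong Feller with bounded densities, the killed process has a transition density
$p_\bH(t,x,y)\le p(t,y-x)$ that is symmetric, is continuous in each of $x,y\in\bH$, and satisfies the Chapman--Kolmogorov equation
(see \cite{Ch} and \cite[Chapter 2]{CZ}). Second, the L\'evy system formula holds: if $T$ is a stopping time and $f\ge0$ is a Borel function with $f(s,v,v)=0$, then
\begin{equation}\label{e:levy}
\E_x\sum_{s\le T}f(s,X_{s-},X_s)=\E_x\int_0^T\!\!\int_{\R^d}f(s,X_s,w)J(w-X_s)\,dw\,ds .
\end{equation}

The next lemma is also well known. Part (ii) is a form of Pruitt's inequality \cite{P}, and the proof of (iii) is Esseen's \cite{Es}.

\begin{lemma}\label{L:basic}
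Let $r,t>0$ and $x\in\R^d$.
\begin{itemize}
\item[\rm(i)] $\Phi(\lambda r)\le4\lambda^2\Phi(r)$ for $\lambda\ge1$.
\item[\rm(ii)] $\P_x(|X_T-x|\ge r)\lesssim\E_x[T]/\Phi(r)$ for every bounded stopping time $T$.
\item[\rm(iii)] If {\rm({\bf Dir})} holds, then $\P_0(|X^d_t|\le r)\lesssim\sqrt{\Phi(r)/t}$.
\end{itemize}
\end{lemma}

\pf (i) Since $1-\cos nu\le n^2(1-\cos u)$, we have $\Psi(n\xi)\le n^2\Psi(\xi)$. Take $n=\lceil\lambda\rceil$.

(ii) We may take $x=0$. The process $\cos(\xi\cdot X_t)+\Psi(\xi)\int_0^t\cos(\xi\cdot X_s)\,ds$ is a martingale, so
$\E_0[1-\cos(\xi\cdot X_T)]\le\Psi(\xi)\,\E_0[T]$. Now average over $|\xi|\le1/r$. For $|z|\ge r$, the average of
$1-\cos(\xi\cdot z)$ is at least a positive constant depending only on $d$.

(iii) The function $w\mapsto\int_{-1}^1(1-|v|)\cos(vw)\,dv=2(1-\cos w)/w^2$ is non-negative, and at least $2/3$ on $[-1,1]$. By ({\bf Dir}) and (i),
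$\Psi(ve_d/r)\gtrsim v^2/\Phi(r)$ for $|v|\le1$. Hence
$$
\P_0(|X^d_t|\le r)\le\frac32\int_{-1}^1e^{-t\Psi(ve_d/r)}\,dv\lesssim\sqrt{\Phi(r)/t}.
$$
\qed

\section{A Spitzer-type identity and its consequences}\label{S:3}

Functions on $\bH$ are extended by zero outside $\bH$. Fix $h>0$. For bounded Borel $f$ on $\bH$, $x\in\bH$ and $k\ge1$, let
$$
U_kf(x):=\E_x[f(X_{kh});\,X^d_{kh}>x_d],\qquad D_kf(x):=\E_x[f(X_{kh});\,X^d_{kh}\le x_d].
$$
Then $Q:=U_1+D_1$ is the transition operator of the random walk $(X_{kh})_{k\ge0}$ killed on leaving $\bH$.

\begin{lemma}\label{L:walk}
For every $n\ge1$, \ $nQ^n=\sum_{k=1}^n\big(Q^{n-k}U_k+D_kQ^{n-k}\big)$.
\end{lemma}

\pf Let $Y$ and $Z$ be independent increments of $X$ over times $kh$ and $h$. If $Y^d>0$, then $x+Y\in\bH$.
If $Y^d\le0$ and $x+Z+Y\in\bH$, then $x+Z\in\bH$. So in both of the following products there is no killing at the intermediate point:
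$$
U_kQf(x)=\E[f(x+Y+Z);\,Y^d>0],\qquad QD_kf(x)=\E[f(x+Z+Y);\,Y^d\le0].
$$
Adding them gives $U_{k+1}+D_{k+1}=U_kQ+QD_k$. Put $W_k:=\sum Q^i(U_k+D_k)Q^l$, summed over $i,l\ge0$ with $i+l=n-k$.
By the relation just proved, $W_{k+1}$ consists of all the terms of $W_k$ except $Q^{n-k}U_k$ and $D_kQ^{n-k}$.
Since $W_1=nQ^n$ and $W_{n+1}=0$, the lemma follows. \qed

Let $G(u,v)$ be the event that $X_s\in\bH$ for all $s\in[u,v]$. Thus $G(0,t)=\{t<\tau\}$.

\begin{thm}\label{T:id}
For $t>0$, $x\in\bH$ and every bounded Borel function $f$ on $\bH$,
\begin{equation}\label{e:id}
t\,\E_x[f(X_t);\,t<\tau]=\int_0^t\Big(\E_x[f(X_t);\,s<\tau,\ X^d_s<X^d_t]+\E_x[f(X_t);\,X^d_s\le x_d,\ G(s,t)]\Big)ds .
\end{equation}
\end{thm}

\pf Take $h=t/n$. Let $G_n(u,v)$ be the event that $X\in\bH$ at all multiples of $h$ in $[u,v]$, and put $s'=h\lfloor s/h\rfloor$.
After multiplication by $h$, Lemma \ref{L:walk} reads
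$$
t\,\E_x[f(X_t);G_n(0,t)]=\int_0^t\Big(\E_x[f(X_t);\,G_n(0,s),\,X^d_{s'}<X^d_t]+\E_x[f(X_t);\,X^d_{s'+h}\le x_d,\,G_n(s,t)]\Big)ds .
$$
For fixed $s\in(0,t)$, almost surely $X$ is continuous at $s$ and $X^d_s\notin\{x_d,X^d_t\}$. By bounded convergence, it is therefore enough
to show that $\1_{G_n(u,v)}\to\1_{G(u,v)}$ almost surely for fixed $u<v$.

Clearly $G(u,v)\subset G_n(u,v)$. Off $G(u,v)$, the time $\eta:=\inf\{s\ge u:X_s\notin\bH\}$ is almost surely less than $v$,
because $\eta=v$ would force $X^d_{v-}\ge0\ge X^d_v$. Since $\P_0(X^d_\varepsilon<0)=1/2$ for all $\varepsilon>0$, Blumenthal's zero-one law and the
strong Markov property show that $X^d$ is negative at some time in $(\eta,v)$. By right continuity it is negative on a subinterval of
$(u,v)$, so $G_n(u,v)$ fails for all large $n$. \qed

\begin{cor}\label{C:key}
Inequality \eqref{e:key} holds for all $t>0$ and $x,y\in\bH$.
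\end{cor}

\pf Take $f\ge0$ in \eqref{e:id}, drop the second term, and apply the Markov property at time $s$ to the first. This gives \eqref{e:key} for
almost every $y$. Its left side is continuous in $y$ and its right side is lower semicontinuous by Fatou's lemma, so it holds for every $y$. \qed

The following estimate is known from \cite{BGR2, KMR}. We derive it from \eqref{e:id}.

\begin{prop}\label{P:surv}
For $t>0$ and $x\in\bH$ we have $\E_x[\tau\wedge t]\gtrsim t\,b(t,x)$. If {\rm({\bf Dir})} holds, then
$$
\P_x(\tau>t)\ \le\ t^{-1}\E_x[\tau\wedge t]\ \lesssim\ b(t,x).
$$
\end{prop}

\pf Put $S(t):=\P_x(\tau>t)$, $m(t):=\E_x[\tau\wedge t]=\int_0^tS(s)\,ds$ and $t_0:=\Phi(x_d)$. Then $S(t)\le m(t)/t\le 1$.
Lemma \ref{L:basic}(ii), with $T=\tau\wedge t$ and $r=x_d$, gives
$$
1=S(t)+\P_x(\tau\le t)\lesssim m(t)/t+m(t)/t_0 .
$$
Hence $m(t)\asymp t$ for $t\le t_0$, which settles this range. Next, \eqref{e:id} with $f=\1_\bH$ and the symmetry of $X$ give
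$$
tS(t)-\tfrac12m(t)=\int_0^t\E_x\big[\P_{X_s}(\tau>t-s);\ 0<X^d_s\le x_d\big]\,ds\ \ge\ 0 .
$$
So $m(t)/\sqrt t$ is non-decreasing, and $m(t)\gtrsim\sqrt{t_0t}$ for $t\ge t_0$.

Now assume ({\bf Dir}). Starting from a lower point can only decrease the survival probability, so by Lemma \ref{L:basic}(iii) the last integrand is at most
$c\sqrt{t_0/s}\,S(t-s)$. As $s^{-1/2}$ decreases and $S(t-s)$ increases in $s$, Chebyshev's integral inequality gives
$\int_0^ts^{-1/2}S(t-s)\,ds\le2t^{-1/2}m(t)$. Therefore, for almost every $t$,
$$
\frac{d}{dt}\log\frac{m(t)}{\sqrt t}=\frac{tS(t)-\frac12m(t)}{t\,m(t)}\lesssim\sqrt{t_0}\;t^{-3/2}.
$$
The right side has integral $2$ over $(t_0,\infty)$. Hence $m(t)\lesssim\sqrt{t_0t}$ for $t\ge t_0$. \qed

\section{Upper bound estimates}\label{S:4}

In this section ({\bf Dir}) is assumed. Put
$$
\overline p(t,r):=\sup\{p(s,z):\ t/2\le s\le t,\ |z|\ge r\}+t\sup_{|z|\ge r}J(z).
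$$

\begin{lemma}\label{L:one}
If $x,y\in\bH$, $r\ge\rho_t/6$ and $|x-y|\ge3r$, then $p_\bH(t,x,y)\lesssim b(t,x)\,\overline p(t,r)$.
\end{lemma}

\pf Let $T:=\tau\wedge\tau_{B(x,r)}\wedge(t/2)$. By the strong Markov property and continuity in $y$,
$$
p_\bH(t,x,y)\le\E_x[\,p(t-T,y-X_T);\ T<\tau\,].
$$
On $\{T<\tau\}$, either $T=t/2$ or $|X_T-x|\ge r$. Since $\Phi(r)\gtrsim t$, Markov's inequality and Lemma \ref{L:basic}(ii) give
$\P_x(T<\tau)\lesssim\E_x[T]/t$. So the part of the expectation where $|X_T-y|\ge r$ is at most $c\,\overline p(t,r)\,\E_x[T]/t$.
On the remaining part, $X$ jumps at time $T$ from the closure of $B(x,r)$ into $B(y,r)$. By \eqref{e:levy}, this part is at most
$$
\E_x\int_0^T\!\!\int_{B(y,r)}p(t-s,y-w)J(w-X_s)\,dw\,ds\ \le\ \E_x[T]\sup_{|z|\ge r}J(z).
$$
Finally, $\E_x[T]\le\E_x[\tau\wedge t]\lesssim t\,b(t,x)$ by Proposition \ref{P:surv}. \qed

\begin{thm}\label{T:up}
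For all $t>0$ and $x,y\in\bH$,
$$
p_\bH(t,x,y)\ \lesssim\ b(t,x)b(t,y)\times
\begin{cases}
p(t/3,0)&\text{if }|x-y|<\rho_t,\\
\overline p(t/2,|x-y|/6)&\text{if }|x-y|\ge\rho_t.
\end{cases}
$$
\end{thm}

\pf The Chapman--Kolmogorov equation and symmetry give
$p_\bH(t,x,y)\le\P_x(\tau>t/3)\,p(t/3,0)\,\P_y(\tau>t/3)$. With Proposition \ref{P:surv}, this proves the first case.
In the second case let $r=|x-y|/6$ and write
$$
p_\bH(t,x,y)=\int_\bH p_\bH(t/2,x,z)\,p_\bH(t/2,y,z)\,dz .
$$
Every $z$ satisfies $|z-x|\ge3r$ or $|z-y|\ge3r$. By Lemma \ref{L:one}, the integral is at most
$$
c\,\overline p(t/2,r)\big(b(t/2,x)\,\P_y(\tau>t/2)+b(t/2,y)\,\P_x(\tau>t/2)\big).
$$
Apply Proposition \ref{P:surv} again. \qed

\section{Lower bound estimates}\label{S:5}

Here only ({\bf ExpL}) is assumed. Put
$$
\underline p(t,r):=\inf\{p(s,z):\ t/2\le s\le t,\ |z|\le r+\rho_t\}.
$$

\begin{thm}\label{T:low}
For all $t>0$ and $x,y\in\bH$, \ $p_\bH(t,x,y)\gtrsim b(t,x)b(t,y)\,\underline p(t,|x-y|)$.
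\end{thm}

\pf By symmetry we may assume $x_d\le y_d$. Let
$$
R:=(y_d/2)\wedge\rho_t,\qquad u:=\Phi(R)/2,\qquad T:=\tau\wedge\tau_{B(x,R)}\wedge u .
$$
Then $u\le t/2$, and $u\asymp\Phi(y_d)\wedge t$ by Lemma \ref{L:basic}(i). Keeping only the times $s<T$ in \eqref{e:key}, we get
\begin{equation}\label{e:occ}
t\,p_\bH(t,x,y)\ \ge\ \underline p(t,|x-y|)\ \E_x\int_0^T\1_{\{X^d_s<y_d\}}\,ds .
\end{equation}
The last expectation is at least $\frac12\E_x[T]$. Indeed, if $x_d\le y_d/2$, then all of $B(x,R)$ lies below the level $y_d$.
If $x_d>y_d/2$, then $B(x,R)\subset\bH$, so $T$ is unchanged by the reflection $X\mapsto2x-X$. In that case the expected time spent
below the level $x_d$ before $T$ is exactly $\frac12\E_x[T]$, and $x_d\le y_d$.

It remains to bound $\E_x[T]$ from below. We have $\tau\wedge u=T$ unless $|X_T-x|\ge R$. So, by Lemma \ref{L:basic}(ii),
$$
\E_x[\tau\wedge u]\le\E_x[T]+u\,\P_x(|X_T-x|\ge R)\lesssim\E_x[T].
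$$
Proposition \ref{P:surv} and the inequality $\Phi(x_d)\le\Phi(y_d)$ now give
$$
\E_x[T]\gtrsim\sqrt u\,\sqrt{\Phi(x_d)\wedge u}\asymp\sqrt{\Phi(y_d)\wedge t}\,\sqrt{\Phi(x_d)\wedge t}=t\,b(t,x)b(t,y).
$$
Insert this in \eqref{e:occ}. \qed

\section{Explicit two-sided estimates}\label{S:6}

Theorems \ref{T:up} and \ref{T:low} contain everything we need about the boundary. What remains is to evaluate $\overline p$ and
$\underline p$ for the processes of \cite{CK}, which we now describe.

Let $\beta\in[0,\infty]$. Let $\psi_1$ be increasing, equal to $1$ on $[0,1]$, and such that for some $\gamma_2\ge\gamma_1>0$,
\begin{equation}\label{e:psi}
e^{\gamma_1r^\beta}\lesssim\psi_1(r)\lesssim e^{\gamma_2r^\beta}\qquad\text{for }r>1.
\end{equation}
For $\beta=\infty$ this means that $\psi_1=\infty$ on $(1,\infty)$. Let $\phi_1$ be strictly increasing, with $\phi_1(0)=0$ and $\phi_1(1)=1$, and such that for some
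$0<\beta_1\le\beta_2<2$,
\begin{equation}\label{e:phi}
(R/r)^{\beta_1}\lesssim\phi_1(R)/\phi_1(r)\lesssim(R/r)^{\beta_2}\qquad\text{for }0<r<R.
\end{equation}
For the rest of the paper we assume that, for some $a_0\ge0$ and $\kappa_1,\kappa_2>0$,
\begin{equation}\label{e:AJ}
\sum_{i,l=1}^da_{il}\xi_i\xi_l\asymp a_0|\xi|^2,\qquad
\frac1{|z|^d\phi_1(|z|)\psi_1(\kappa_2|z|)}\lesssim J(z)\lesssim\frac1{|z|^d\phi_1(|z|)\psi_1(\kappa_1|z|)},
\end{equation}
and that
$$
J(z)\lesssim r^{-d}\int_{B(0,r)}J(z-w)\,dw\qquad\text{for }0<r\le|z|/2. \eqno({\bf UJS})
$$

The following computation is a pointwise form of \cite[Lemma 5.1]{CK}.

\begin{lemma}\label{L:Phi}
Let $\Phi_0(r):=r^2$ if $r\le1$ and $a_0>0$, or if $r\ge1$ and $\beta>0$. Let $\Phi_0(r):=\phi_1(r)$ otherwise. Then
$\Psi(\xi)\asymp1/\Phi_0(1/|\xi|)$. In particular, $\Phi\asymp\Phi_0$, $\rho_{4t}\asymp\rho_t$, and {\rm({\bf ExpL})} and {\rm({\bf Dir})} hold.
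\end{lemma}

\pf Let $r=1/|\xi|$. From $\frac13u^2\1_{\{|u|\le1\}}\le1-\cos u\le2(1\wedge u^2)$ and \eqref{e:AJ},
$$
\frac{a_0}{r^2}+\frac1{r^2}\int_0^r\frac{s\,ds}{\phi_1(s)\psi_1(\kappa_2s)}\ \lesssim\ \Psi(\xi)\ \lesssim\
\frac{a_0}{r^2}+\int_0^\infty\frac{1\wedge(s/r)^2}{s\,\phi_1(s)\psi_1(\kappa_1s)}\,ds .
$$
If $r\le1$ or $\beta=0$, then both sides are comparable to $a_0r^{-2}+1/\phi_1(r)$ by \eqref{e:phi}. (On the left, keep only $s\le r/(1\vee\kappa_2)$.
On the right, use $\psi_1\ge1$.) If $r\ge1$ and $\beta>0$, then both sides are comparable to $r^{-2}$, because
$\int_0^\infty s\,\phi_1(s)^{-1}\psi_1(\kappa_1s)^{-1}ds<\infty$. Finally, $\phi_1(r)\gtrsim r^2$ for $r\le1$ and $\phi_1(r)\lesssim r^2$ for $r\ge1$.
The remaining assertions follow since $\Phi_0(R)/\Phi_0(r)\gtrsim(R/r)^{\beta_1}$ for $R>r$. \qed

Put $p^c(t,r):=t^{-d/2}e^{-r^2/t}$ and $j(r):=1/(r^d\phi_1(r)\psi_1(r))$. For $\beta>0$, put $\theta:=(1-1/\beta)\vee0$ and
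$$
\Lambda(t,r):=r^\beta\wedge\frac{r^2}{t}\wedge r\Big(1+\log^+\frac rt\Big)^\theta,
$$
where the first entry is omitted if $\beta=\infty$. Call $(t,r)$ \emph{undamped} if $\beta=0$, or if $t<1$ and $r\le1$. Call it
\emph{damped} otherwise. Define
\begin{equation}\label{e:F}
F(t,r):=\begin{cases}
\rho_t^{-d}\wedge\big(a_0\,p^c(t,r)+t\,j(r)\big)&\text{if $(t,r)$ is undamped},\\[2pt]
(t\wedge t^{-d/2})\,e^{-\Lambda(t,r)}&\text{if $(t,r)$ is damped}.
\end{cases}
\end{equation}

\begin{lemma}\label{L:F}
\begin{itemize}
\item[\rm(i)] For each fixed $M$, \ $F(t,r)\asymp\rho_t^{-d}$ when $r\le M\rho_t$.
\item[\rm(ii)] $F(s,u)\lesssim F(t,r/4)$ when $1/4\le s/t\le4$ and $u\ge r$.
\item[\rm(iii)] There is $L\ge1$ such that $tJ(z)\lesssim F(t,r/L)$ when $|z|\ge r\ge\rho_t/6$.
\end{itemize}
\end{lemma}

\pf (i) We use Lemma \ref{L:Phi}. At an undamped point, either $a_0>0$ and $\rho_t\asymp\sqrt t$, or $\phi_1(\rho_t)\asymp t$.
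Accordingly, $a_0p^c(t,r)$ or $tj(r)$ is at least $c\rho_t^{-d}$. At a damped point with $r\le M\rho_t$ we have $t\gtrsim1$. Hence
$\rho_t\asymp\sqrt t$ and $\Lambda(t,r)\le r^2/t\lesssim1$.

(ii) If $(s,u)$ and $(t,r/4)$ are of the same type, use $\rho_s\asymp\rho_t$, $p^c(s,u)\lesssim p^c(t,r/4)$ and $j(u)\le j(r/4)$, or else
$\Lambda(s,u)\ge\Lambda(t,r/4)$. If only $(s,u)$ is damped, then $F(s,u)\le4t\lesssim F(t,r/4)$. If only $(t,r/4)$ is damped, then $r\le1\le t<4$, so
$F(s,u)\lesssim1\lesssim F(t,r/4)$.

(iii) Take $L\ge1\vee\kappa_1^{-1}$. Then $J(z)\lesssim1/(r^d\phi_1(r)\psi_1(\kappa_1r))\le j(r/L)$. If $(t,r/L)$ is undamped, then
$\phi_1(\rho_t)\gtrsim t$, so also $tJ(z)\lesssim\rho_t^{-d}$, and we are done. If it is damped, then $r\gtrsim1\vee\sqrt t$, and hence
$$
tJ(z)\lesssim(t\wedge t^{-d/2})\,\frac{r^{d+2}}{\psi_1(\kappa_1r)} .
$$
For $\beta<\infty$ and $L$ large, the fraction is at most $ce^{-(r/L)^\beta}\le ce^{-\Lambda(t,r/L)}$. For $\beta=\infty$ it vanishes unless
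$r\le L$, in which case $t\ge1$ and $\Lambda(t,r/L)\le1$. \qed

We now state the one estimate that we quote. It concerns the process in $\R^d$, without killing.

\begin{thm}\label{T:free}
There is $c\ge1$ such that, for all $t>0$ and $z\in\R^d$,
$$
c^{-1}F(t,c|z|)\ \le\ p(t,z)\ \le\ c\,F(t,|z|/c).
$$
\end{thm}

For $a_0=0$ this is \cite[Theorem 1.2]{CK2} and \cite[Theorems 1.2 and 1.4]{CKK}. For $a_0>0$ it is due to \cite{CK3} and \cite{CKKW}.
Formula \eqref{e:F} condenses the case-by-case statements in \cite[Theorems 1.4 and 1.6, Remark 1.7(ii)]{CKKW}, with powers of $r\ge1$ in
front of $e^{-\Lambda}$ absorbed into $c$.\footnote{For $\beta=\infty$, the statements in \cite{CKKW} assume that, in suitable linear coordinates, both bounds on $J$
are cut off on the same ball. This is no restriction. Choose densities $J^-\le J\le J^+$ of that kind, with $J^+-J^-$ bounded and compactly supported.
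Each of the corresponding processes $X^-,X,X^+$ is obtained from the previous one by adding an independent symmetric compound Poisson process with bounded jumps.
For $t\le2$ this gives $p^-\lesssim p\lesssim p^+$. For $t\ge2$ it gives $p(t,z)\ge\frac12\inf_{|w|\le c\sqrt t}p^-(t,z-w)$ and
$p(t,z)\le2p(t/2,0)\,\P_0(|X_{t/2}|\ge|z|/2)\le4p^-(t/2,0)\,\P_0(|X^+_{t/2}|\ge|z|/2)$.
The estimate for $p$ then follows from Lemma \ref{L:F} and the bound $\int e^{-\Lambda(t,|w|)/2}dw\lesssim t^{d/2}$ for $t\ge1$.}
The proof in \cite{CK} relies on the same estimates; see Theorem 5.3 there.

The result of \cite{CK} is written with a different family of functions. For $a>0$, define $q_a(t,r)$ for $t<1$ by
$$
q_a(t,r):=\begin{cases}
a_0\,p^c(t,ar)+\big(\rho_t^{-d}\wedge t\,j(ar)\big)&\text{if }\beta\le1\text{ or }r\le1,\\[2pt]
t\exp\big(-a\,[\,r(\log(r/t))^\theta\wedge r^\beta\,]\big)&\text{if }1<\beta<\infty\text{ and }r>1,\\[2pt]
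(t/r)^{ar}&\text{if }\beta=\infty\text{ and }r>1,
\end{cases}
$$
and for $t\ge1$ by
$$
q_a(t,r):=\begin{cases}
\rho_t^{-d}\wedge\big(a_0\,p^c(t,ar)+t\,j(ar)\big)&\text{if }\beta=0,\\[2pt]
t^{-d/2}\exp\big(-a\,[\,r^\beta\wedge(r^2/t)\,]\big)&\text{if }0<\beta\le1,\\[2pt]
t^{-d/2}\exp\big(-a\,[\,r(1+\log^+(r/t))^\theta\wedge(r^2/t)\,]\big)&\text{if }1<\beta\le\infty.
\end{cases}
$$
These are the functions $h_{a,1}$ and $k_{a,1}$ of \cite{CK}; see also Remark \ref{R:end}(i). The next lemma serves only to translate between the two notations.

\begin{lemma}\label{L:q}
Fix $L\ge e$. If $a$ is small enough and $A$ is large enough, then $F(t,r/L)\lesssim q_a(t,r)$ and $q_A(t,r)\lesssim F(t,Lr)$ for all $t>0$ and $r\ge0$.
\end{lemma}

\pf Take $a\le1/L$ and $A\ge1+L^2$. Note that $\Lambda(t,Lr)\asymp\Lambda(t,r)$, and that $a_0p^c(t,r)\lesssim\rho_t^{-d}$ for $t<1$.

\emph{Case 1: $\beta=0$, or $t<1$ and $r\le1/L$.} Both $(t,r/L)$ and $(t,Lr)$ are undamped. For every value of the index $a$, $q_a(t,r)$ is comparable to the first line of
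\eqref{e:F} evaluated at $(t,ar)$, and that line decreases in $r$. From now on let $\beta>0$.

\emph{Case 2: $t\ge1$.} The bracket in $q_a$ equals $\Lambda(t,r)$ if $r\ge1$, and both lie in $[0,1]$ if $r\le1$. The claim follows.

\emph{Case 3: $t<1$ and $1/L<r\le L$.} Since $ar\le1$, we have $F(t,r/L)\lesssim t\lesssim q_a(t,r)$. Since $Ar>1$, we have
$q_A(t,r)\lesssim t^N\lesssim F(t,Lr)$, with $N=1$ if $\beta<\infty$. If $\beta=\infty$, this holds with $N=1+L^2$, because then $j(Ar)=0$.

\emph{Case 4: $t<1$ and $r>L$.} Here $F(t,r/L)\le te^{-\Lambda(t,r)/c}$ and $F(t,Lr)\ge te^{-c\Lambda(t,r)}$. If $\beta\le1$, then
$\Lambda(t,r)=r^\beta$, and the claim follows from
$$
t\,r^{-d-2}e^{-\gamma_2(ar)^\beta}\lesssim q_a(t,r),\qquad q_A(t,r)\lesssim t\big(e^{-(Ar)^2/2}+e^{-\gamma_1(Ar)^\beta}\big).
$$
If $\beta>1$, let $\Lambda'$ be the bracket in $q_a$, with $\Lambda':=r\log(r/t)$ if $\beta=\infty$. Since $\log(r/t)\ge1$, we have
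$\Lambda'\le\Lambda(t,r)\le2\Lambda'$, and the claim follows. For $\beta=\infty$ the missing factor $t$ does no harm, as $e^{-\Lambda'}\le t\le1$. \qed

We can now prove the theorem of Chen and Kim.

\begin{thm}\label{T:main}
Suppose that \eqref{e:psi}--\eqref{e:AJ} and {\rm({\bf UJS})} hold. There are $c_1,c_2,c_3>0$ such that for all $(t,x,y)\in(0,\infty)\times\bH\times\bH$,
$$
c_1^{-1}\,b(t,x)b(t,y)\,q_{c_3}\big(t,\tfrac32|x-y|\big)\ \le\ p_\bH(t,x,y)\ \le\ c_1\,b(t,x)b(t,y)\,q_{c_2}\big(t,\tfrac16|x-y|\big).
$$
Moreover, \eqref{e:conj} holds.
\end{thm}

\pf By Lemma \ref{L:Phi}, Theorems \ref{T:up} and \ref{T:low} apply. Let $r=|x-y|$. Theorem \ref{T:free} and Lemma \ref{L:F} give
$$
p(t/3,0)\lesssim\rho_t^{-d},\qquad \underline p(t,r)\gtrsim F(t,c(r+\rho_t)),\qquad
\overline p(t/2,r/6)\lesssim F(t,r/c)\ \text{ if }r\ge\rho_t .
$$
Use Lemma \ref{L:F}(i) when $r<\rho_t$, and Lemma \ref{L:F}(ii) when $r\ge\rho_t$. We find that, for every sufficiently large $L$,
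\begin{equation}\label{e:two}
b(t,x)b(t,y)\,F(t,Lr)\ \lesssim\ p_\bH(t,x,y)\ \lesssim\ b(t,x)b(t,y)\,F(t,r/L).
\end{equation}
Fix $L\ge e$ so large that \eqref{e:two} also holds with $3L/2$ and with $6L$ in place of $L$. Lemma \ref{L:q}, applied at $3r/2$ and at $r/6$, gives the first assertion.
Finally, \eqref{e:two} and Theorem \ref{T:free} give \eqref{e:conj}. \qed

\begin{remark}\label{R:end}\rm
(i) For $\beta=\infty$, the definition of $k_{a,T}$ in \cite{CK} has $r^3T/t$ in the exponent. This is a misprint for $r^2T/t$, which is the form
used in Section 7 of \cite{CK} and in the definition of $q_a$ above. With $r^3$, the upper bound would contradict the central limit theorem.

(ii) Condition ({\bf UJS}) is used here only as a hypothesis of Theorem \ref{T:free}. Note also that \eqref{e:conj} is obtained with
the same time $t$ on both sides, as conjectured in \cite{CKS4}, whereas the corresponding statement in \cite[Remark 7.2(i)]{CK} rescales time.
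\end{remark}

\end{document}
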